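\documentclass{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\bbC{\mathbb{C}}
\def\bbN{\mathbb{N}}
\def\bbD{\mathbb{D}}
\def\bbT{\mathbb{T}}

\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title[The Szeg\H{o} theorem for truncated Toeplitz operators]{A short proof of the Szeg\H{o} type theorem for truncated Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Szeg\H{o} type theorem of Strouse, Timotin and Zarrabi. The weighted trace in that theorem is an average over normalized reproducing kernels at points of the circle, and these kernels are approximate eigenvectors of truncated Toeplitz operators with continuous symbol. The same observations settle the case of Blaschke sequences in a few lines.
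\end{abstract}

\maketitle

Szeg\H{o}'s first limit theorem~\cite{GS} says that if $T_n$ is the $n\times n$ Toeplitz matrix with bounded symbol $\psi$, then $\frac1n\Tr T_n^p$ tends to the mean value of $\psi^p$. The matrix $T_n$ represents multiplication by $\psi$ compressed to $H^2\ominus z^nH^2$. If $z^n$ is replaced by the Blaschke product $B_n$ with zeros $\lambda_1,\dots,\lambda_n$, the compression is a truncated Toeplitz operator in the sense of Sarason~\cite{Sa}, and one may ask what becomes of the theorem.

Determinants of such operators were studied by B\"ottcher~\cite{B}. For traces, Strouse, Timotin and Zarrabi~\cite[Theorem 6.1]{STZ} showed that the theorem survives for continuous symbols whenever $\sum(1-|\lambda_j|)=\infty$, with the factor $1/n$ replaced by the truncated Toeplitz operator with symbol $1/|B_n'|$. Their proof goes through Clark measures, Aleksandrov's disintegration formula, approximation by elements of Sedlock algebras, and a density theorem for rational functions.

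The simplest earlier proof known to us is contained in the work of Miheisi and O'Loughlin~\cite[Theorem 2.3]{MO}, who determined all sequences $(\lambda_j)$ for which the conclusion holds. They treat $p=1$ by means of a Fej\'er type kernel. To reach the general case they bound the trace norm of semicommutators for trigonometric polynomial symbols, pass to powers by induction, control the norm and the trace norm of the weight through Clark unitary operators, and finally approximate both the symbol and the test function~\cite[Lemmas 4.3 and 4.4]{MO}.

Our aim is to show that this whole second stage can be removed. The Fej\'er type estimate, applied to a norm instead of a scalar product, says that the normalized reproducing kernel at a point $\zeta$ of the circle is an approximate eigenvector, with eigenvalue $\psi(\zeta)$. This property passes at once to functions of the operator, and integrating in $\zeta$ gives the theorem. No Clark theory, trace norm estimate or density theorem is needed, nor any reduction to the case $\lambda_1=0$.

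The ingredients have a history. Quadratic forms on these kernels, and the associated Fej\'er type theorem, were studied before~\cite{MO} by Ninness, Hjalmarsson and Gustafsson~\cite{NHG}, who also considered products and inverses of the corresponding matrices. The use of reproducing kernels as approximate eigenvectors is familiar from the theory of the Berezin transform (see, for instance,~\cite{E}). Camper and Mitkovski~\cite{CM} derive abstract Szeg\H{o} theorems from the concentration of kernels. Closest in method is a theorem of Alvarez, Camper and Mitkovski~\cite[Theorem 2.6]{ACM}, where the small spectral variance of coherent states gives a trace limit for a real symbol and a fixed weight. Here the weight varies with $n$ and the symbol may be complex. What we add is the observation that the theorem of~\cite{STZ} follows entirely from this mechanism, its weight being exactly the one that normalizes the kernels.

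Section~\ref{se:prelim} fixes the notation. Section~\ref{se:finite} contains the known formulas that we use, with their proofs. The theorem is proved in Section~\ref{se:main}, and Section~\ref{se:blaschke} recovers the necessary and sufficient condition of~\cite{MO}.

\section{Preliminaries}\label{se:prelim}

\subsection{Model spaces and truncated Toeplitz operators}
Let $m$ be normalized Lebesgue measure on the circle $\bbT=\partial\bbD$, and let $H^2\subset L^2(m)$ be the Hardy space. For an inner function $B$, put $K_B=H^2\ominus BH^2$, and let $P_B$ be the orthogonal projection of $L^2(m)$ onto $K_B$. The \emph{truncated Toeplitz operator} with symbol $\psi\in C(\bbT)$ is
\[
T_B[\psi]f=P_B(\psi f),\qquad f\in K_B.
\]
Its norm is at most $\|\psi\|_\infty$. If $\psi$ is real, the equality $\<T_B[\psi]f,f\>=\int\psi|f|^2\,dm$ shows that $T_B[\psi]$ is self-adjoint, with spectrum in $[\inf\psi,\sup\psi]$.

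\subsection{Continuous functions}
Let $h$ be continuous on a compact set $X\subset\bbC$, and let $a\in X$. For each $\epsilon>0$ there is a constant $C$ such that
\begin{equation}\label{eq:continuity}
|h(x)-h(a)|\le\epsilon+C|x-a|,\qquad x\in X.
\end{equation}
Indeed, choose $\delta>0$ so that the left side is at most $\epsilon$ for $|x-a|<\delta$, and take $C=2\|h\|_\infty/\delta$.

\section{Finite dimensional model spaces}\label{se:finite}

Let $(\lambda_j)_{j\ge1}$ be any sequence in $\bbD$, repetitions allowed, and set
\[
b_\lambda(z)=\frac{z-\lambda}{1-\bar\lambda z},\qquad B_0=1,\qquad B_n=b_{\lambda_1}\cdots b_{\lambda_n}.
\]
(The products in~\cite{STZ} carry unimodular constants, which affect neither $K_{B_n}$ nor $|B_n'|$.) Since $b_\lambda H^2$ consists of the functions in $H^2$ that vanish at $\lambda$, its orthogonal complement in $H^2$ is spanned by $1/(1-\bar\lambda z)$. Multiplication by $B_{j-1}$ is isometric, so
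\[
f_j(z)=\frac{\sqrt{1-|\lambda_j|^2}}{1-\bar\lambda_jz}\,B_{j-1}(z)
\]
is a unit vector spanning $B_{j-1}H^2\ominus B_jH^2$. Thus $f_1,\dots,f_n$ is an orthonormal basis of $K_{B_n}$, the Takenaka--Malmquist basis. For $n\ge1$ and $\zeta\in\bbT$ define
\[
k_{n,\zeta}=\sum_{j=1}^n\overline{f_j(\zeta)}\,f_j,\qquad e_{n,\zeta}=\frac{k_{n,\zeta}}{\|k_{n,\zeta}\|}.
\]
Then $\<f,k_{n,\zeta}\>=f(\zeta)$ for all $f\in K_{B_n}$. The next formulas are classical (see~\cite{GMR}).

\begin{lemma}\label{le:kernel}
For $\zeta\in\bbT$ and $|z|\le1$,
\begin{gather}
(1-\bar\zeta z)\,k_{n,\zeta}(z)=1-\overline{B_n(\zeta)}B_n(z),\label{eq:kernel}\\
\|k_{n,\zeta}\|^2=|B_n'(\zeta)|=\sum_{j=1}^n\frac{1-|\lambda_j|^2}{|\zeta-\lambda_j|^2}\ge\frac12\sum_{j=1}^n(1-|\lambda_j|).\label{eq:norm}
\end{gather}
\end{lemma}

\begin{proof}
The identity
\[
1-\overline{b_\lambda(\zeta)}b_\lambda(z)=\frac{(1-|\lambda|^2)(1-\bar\zeta z)}{(1-\lambda\bar\zeta)(1-\bar\lambda z)}
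\]
gives $(1-\bar\zeta z)\overline{f_j(\zeta)}f_j(z)=\overline{B_{j-1}(\zeta)}B_{j-1}(z)-\overline{B_j(\zeta)}B_j(z)$, and summing over $j$ gives~\eqref{eq:kernel}. The first sum in~\eqref{eq:norm} equals $\sum_{j\le n}|f_j(\zeta)|^2=\|k_{n,\zeta}\|^2$. By logarithmic differentiation it also equals $\zeta B_n'(\zeta)/B_n(\zeta)$, and so, being positive, it equals $|B_n'(\zeta)|$. The inequality follows from $|\zeta-\lambda_j|^2\le2(1+|\lambda_j|)$.
\end{proof}

The following lemma explains the weight $1/|B_n'|$. It is implicit in the proof of~\cite[Lemma 4.1]{STZ} and in~\cite{MO}, where it is reached through Clark measures, but the definition of the trace is enough.

\begin{lemma}\label{le:trace}
For every operator $A$ on $K_{B_n}$,
\[
\Tr\left(T_{B_n}\left[\frac1{|B_n'|}\right]A\right)=\int_\bbT\<Ae_{n,\zeta},e_{n,\zeta}\>\,dm(\zeta).
\]
\end{lemma}

\begin{proof}
Computed in the basis $f_1,\dots,f_n$, the trace is
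\[
\int_\bbT\frac1{|B_n'(\zeta)|}\sum_{j=1}^n(Af_j)(\zeta)\overline{f_j(\zeta)}\,dm(\zeta).
\]
The sum equals $(Ak_{n,\zeta})(\zeta)=\<Ak_{n,\zeta},k_{n,\zeta}\>$, and $|B_n'(\zeta)|=\|k_{n,\zeta}\|^2$.
\end{proof}

\section{The Szeg\H{o} theorem for non-Blaschke sequences}\label{se:main}

We can now state the main result of~\cite{STZ}.

\begin{theorem}\label{th:main}
Let $\sum(1-|\lambda_j|)=\infty$. For all $\psi\in C(\bbT)$ and $p\in\bbN$,
\begin{equation}\label{eq:powers}
\Tr\left(T_{B_n}\left[\frac1{|B_n'|}\right](T_{B_n}[\psi])^p\right)\to\int_\bbT\psi^p\,dm.
\end{equation}
For real $\psi\in C(\bbT)$ and all $g\in C([\inf\psi,\sup\psi])$,
\begin{equation}\label{eq:functions}
\Tr\left(T_{B_n}\left[\frac1{|B_n'|}\right]g(T_{B_n}[\psi])\right)\to\int_\bbT g\circ\psi\,dm.
\end{equation}
\end{theorem}

The proof rests on one estimate.

\begin{lemma}\label{le:eigenvector}
If $\psi\in C(\bbT)$, $\zeta\in\bbT$ and $|B_n'(\zeta)|\to\infty$, then
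\[
\|T_{B_n}[\psi]e_{n,\zeta}-\psi(\zeta)e_{n,\zeta}\|\to0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:kernel}, $|z-\zeta|\,|e_{n,\zeta}(z)|\le2|B_n'(\zeta)|^{-1/2}$ for $z\in\bbT$. Given $\epsilon>0$, apply~\eqref{eq:continuity} to $\psi$ at the point $\zeta$. Since $P_{B_n}$ is a contraction that fixes $e_{n,\zeta}$,
\[
\|T_{B_n}[\psi]e_{n,\zeta}-\psi(\zeta)e_{n,\zeta}\|\le\|(\psi-\psi(\zeta))e_{n,\zeta}\|\le\epsilon+2C|B_n'(\zeta)|^{-1/2}.
\]
Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We treat both formulas together, putting $g(x)=x^p$ in the first. Fix $\zeta\in\bbT$, and write $T_n=T_{B_n}[\psi]$, $e_n=e_{n,\zeta}$, $a=\psi(\zeta)$. By~\eqref{eq:norm}, $|B_n'(\zeta)|\to\infty$, so Lemma~\ref{le:eigenvector} gives $\|(T_n-a)e_n\|\to0$. We claim that
\begin{equation}\label{eq:claim}
\|(g(T_n)-g(a))e_n\|\to0.
\end{equation}
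In the first case, the factorization $T_n^p-a^p=\big(\sum_{i=0}^{p-1}a^iT_n^{p-1-i}\big)(T_n-a)$ gives
\[
\|(T_n^p-a^p)e_n\|\le p\|\psi\|_\infty^{p-1}\|(T_n-a)e_n\|.
\]
In the second case, let $\epsilon>0$ and apply~\eqref{eq:continuity} to $g$ at the point $a$. If $c_i$ are the coordinates of $e_n$ in an orthonormal basis of eigenvectors of $T_n$, with eigenvalues $t_i$, then
\[
\|(g(T_n)-g(a))e_n\|=\Big(\sum_i|g(t_i)-g(a)|^2|c_i|^2\Big)^{1/2}\le\epsilon+C\|(T_n-a)e_n\|,
\]
with $C$ independent of $n$. So~\eqref{eq:claim} holds in both cases.

It follows that $\<g(T_n)e_{n,\zeta},e_{n,\zeta}\>\to g(\psi(\zeta))$ for every $\zeta\in\bbT$. These continuous functions of $\zeta$ are bounded by $\|\psi\|_\infty^p$ in the first case and by $\|g\|_\infty$ in the second. By Lemma~\ref{le:trace} and dominated convergence,
\[
\Tr\left(T_{B_n}\left[\frac1{|B_n'|}\right]g(T_n)\right)=\int_\bbT\<g(T_n)e_{n,\zeta},e_{n,\zeta}\>\,dm(\zeta)\to\int_\bbT g\circ\psi\,dm.\qedhere
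\]
\end{proof}

When $B_n=z^n$, the weight is $1/n$ and $|e_{n,\zeta}|^2$ is the Fej\'er kernel centered at $\zeta$, so the argument reduces to a proof of Szeg\H{o}'s theorem for continuous symbols.

The proof also gives a rate. If $\psi$ and $g$ have Lipschitz constants $L$ and $L'$, we may take $\epsilon=0$ throughout, and the two sides of~\eqref{eq:functions} differ by at most
\[
2LL'\int_\bbT|B_n'|^{-1/2}\,dm\le2\sqrt2\,LL'\Big(\sum_{j=1}^n(1-|\lambda_j|)\Big)^{-1/2}.
\]
The same bound holds for~\eqref{eq:powers}, with $L'=p\|\psi\|_\infty^{p-1}$.

\section{Blaschke sequences}\label{se:blaschke}

The hypothesis on $(\lambda_j)$ served only to make $|B_n'(\zeta)|$ tend to infinity, and this can also happen for Blaschke sequences~\cite[Section 7]{STZ}. The exact condition is due to Miheisi and O'Loughlin~\cite[Theorem 2.3]{MO}, whose proof of necessity is a case analysis with Clark measures. Lemma~\ref{le:trace} allows a short proof of this part as well.

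\begin{theorem}
Let $(\lambda_j)$ be any sequence in $\bbD$. The conclusions of Theorem~\ref{th:main} hold if and only if
\begin{equation}\label{eq:condition}
\sum_{j=1}^\infty\frac{1-|\lambda_j|^2}{|\zeta-\lambda_j|^2}=\infty\quad\text{for almost every }\zeta\in\bbT.
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{eq:norm}, condition~\eqref{eq:condition} says that $|B_n'(\zeta)|\to\infty$ almost everywhere. Then~\eqref{eq:claim} holds for almost every $\zeta$, which is enough for dominated convergence.

Conversely, assume~\eqref{eq:powers} for all continuous symbols and $p=1,2$. Take $\psi=z+\bar z$ and $A_n=T_{B_n}[\psi^2]-(T_{B_n}[\psi])^2$. The assumption and Lemma~\ref{le:trace} give
\[
\int_\bbT\<A_ne_{n,\zeta},e_{n,\zeta}\>\,dm(\zeta)\to0.
\]
Write $e=e_{n,\zeta}$. Since $\bar z$ is a unit vector orthogonal to $K_{B_n}$,
\[
\<A_ne,e\>=\|\psi e\|^2-\|P_{B_n}(\psi e)\|^2\ge|\<\psi e,\bar z\>|^2=|e(0)|^2\ge\frac{(1-|\lambda_1|)^2}{|B_n'(\zeta)|},
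\]
where the last step uses Lemma~\ref{le:kernel} and $|B_n(0)|\le|\lambda_1|$. Hence $\int|B_n'|^{-1}\,dm\to0$. The functions $|B_n'|^{-1}$ decrease to the reciprocal of the series in~\eqref{eq:condition}, so this reciprocal vanishes almost everywhere.
\end{proof}

\end{document}
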